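\documentclass[a4paper,10pt,oneside,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsfonts,amssymb,amsthm,amsmath}
\usepackage{geometry}
\usepackage{tikz-cd}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corol}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rque}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\mcO}{\mathcal{O}}
\newcommand{\mcA}{\mathcal{A}}
\newcommand{\mcE}{\mathcal{E}}
\newcommand{\mcF}{\mathcal{F}}
\newcommand{\mcG}{\mathcal{G}}
\newcommand{\mcH}{\mathcal{H}}
\newcommand{\mcK}{\mathcal{K}}
\newcommand{\mcL}{\mathcal{L}}
\newcommand{\mcS}{\mathcal{S}}
\newcommand{\Res}{\mathcal{R}}
\newcommand{\Sht}{\mathrm{Sht}}
\newcommand{\ShtR}{\mathrm{Sht}\mathcal{R}}
\newcommand{\Hk}{\mathrm{Hk}}
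\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Frob}{\mathrm{Frob}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\can}{\mathrm{can}}
\newcommand{\adj}{\mathrm{adj}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\oeta}{\overline{\eta}}
\newcommand{\Cs}{\mathcal{C}^{\sharp}}
\newcommand{\Cf}{\mathcal{C}^{\flat}}
\newcommand{\LG}{{}^{L}G}
\newcommand{\KK}{\mathbb{K}}

\title{Nearby cycles on stacks of shtukas without Drinfeld's lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\textbf{Abstract.} Eteve and Xue proved that nearby cycles commute with
proper direct image on stacks of shtukas, for any number of legs and any level. We
give a shorter proof, in the same generality. It replaces Drinfeld's lemma, the
Eichler--Shimura relations and finiteness over Hecke algebras by a general position
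argument for the graphs of the iterates of Frobenius.

\tableofcontents

\section{Introduction}

We reprove the main results of Eteve and Xue \cite{EX}. This introduction describes
the case of a split group and one leg. The general statements are in section
\ref{sec:notations}.

\subsection{A simplified setting}
Let $X$ be a smooth projective curve over a finite field, $x$ a rational point, $G$
a split reductive group and $W$ a representation of its dual group. Let
$\fp:\Sht\to X$ be the stack of $G$-shtukas with one leg, bounded by $W$. Over $X-x$
it carries the sheaf $\mcF=\mcS_W\otimes\mcL$. Here $\mcS_W$ is the Satake sheaf, and
$\mcL$ is the direct image of the constant sheaf from a stack of shtukas with level
structure at $x$. Write $\oeta$ for a geometric generic point of $X$ and $\Psi$ for
nearby cycles at $x$.

\subsection{Main result (easiest case)}

\begin{thm}[Eteve--Xue]\label{thm:intro}
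The map $\can:H^*_c(\Sht_x,\Psi\mcF)\to H^*_c(\Sht_{\oeta},\mcF)$ is bijective.
\end{thm}

\subsection{Remarks}

\begin{rque}
We keep the ``Zorro lemma'' of Xue \cite{Xue}. One takes three legs $y_1,y_2,y_3$
with representations $W,W^*,W$, creates the last two, and annihilates the first two.
The difficulty is to move a cohomology class from the place where legs are created
to the place where they are annihilated. In \cite{Xue,EX} this is done by first
proving that the cohomology sheaves are constant on powers of $\oeta$.

We do without that result. Let $\phi$ be the Frobenius of the curve. The partial
Frobenius morphisms let us create legs along $y_3=\phi^ey_2$ and annihilate legs along
$y_2=\phi^dy_1$. The integer $e$ is fixed once, by the local model. The integer $d$ is
chosen \emph{after} the class. A given class lives in a constructible sheaf, and for
almost all $d$ the surface $y_2=\phi^dy_1$ is in general position with respect to that
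sheaf. This is enough to prove that $\can$ is injective and surjective.
\end{rque}

\begin{rque}
Apart from the standard structures on stacks of shtukas, we use the general results
on local acyclicity of Hansen and Scholze \cite{HS} and a short specialization lemma
of Pink. Both are stated in the appendix. No vanishing topos appears, and the
modification in Theorem \ref{thm:main2} is an explicit blow-up.
\end{rque}

\subsection{Structure of this paper}
Section \ref{sec:local} shows that the coefficient sheaf becomes locally acyclic when
each leg is much closer to $x$ than the preceding one. Section \ref{sec:curve}, which
contains the main argument, treats legs that move along a curve. This includes
Theorem \ref{thm:intro}. Section \ref{sec:general} deduces the general case.

\section{Notations and main theorems}\label{sec:notations}

\subsection{Reminder on shtukas and sheaves}

\subsubsection{}
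Let $X_0$ be a smooth projective geometrically connected curve over $\Fq$, and let
$X$ be its base change to $k=\overline{\mathbb F}_q$. Products are taken over $k$,
and $\Frob$ is the $k$-linear Frobenius of $X$. Let $G$ be a smooth affine group
scheme over $X_0$ with geometrically connected fibers, which is generically reductive
and is parahoric at the other places. Fix a finite $\Frob$-stable set
$\Sigma\subset X(k)$ containing the non-reductive places. Put $\check X=X-\Sigma$.

Let $\ell\nmid q$ be a prime and $E/\mathbb Q_\ell$ a finite extension containing
$\sqrt q$, with ring of integers $\mcO_E$, uniformizer $\varpi$ and residue field
$k_E$. The coefficient ring $\Lambda$ is $E$, $\mcO_E$ or $k_E$. Functors are derived,
``sheaf'' includes complexes, and ULA means universally locally acyclic.

\subsubsection{}
Fix a finite set $I_0$ of \emph{frozen legs} $\lambda_i\in\Sigma$, $i\in I_0$. For a
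finite set $I$, let $\fp:\Sht_I\to X^I$ be the ind-stack of $G$-shtukas with these
frozen legs and with moving legs indexed by $I$ \cite{Var,Laf}. An $S$-point consists
of $(\lambda_i)_{i\in I}\in X(S)^I$, a $G$-torsor $\mcE$ on $X\times S$, and a
modification $\mcE\dashrightarrow{}^\tau\mcE$ at the legs. Here $\tau$ is pullback by
the Frobenius of $S$.

We recall the restricted shtukas of \cite[\S2]{GL}. Choose a $\Frob$-stable effective
divisor $D$ supported in $\Sigma$, a bound on the modifications, and an integer $m$
that is large for this bound. An $S$-point of $\ShtR_I$ consists of
\begin{itemize}
\item legs $(\lambda_i)_{i\in I}$ and a $G$-torsor $\mcG$ on the divisor
$D+m\sum_{i\in I\sqcup I_0}\lambda_i$ of $X\times S$;
\item a bounded modification $\mcG_z$ of $\mcG$ at the legs, that is, a point $z$ of
the Beilinson--Drinfeld Grassmannian twisted by $\mcG$;
\item an isomorphism $\theta:{}^\tau(\mcG_z|_D)\simeq\mcG|_D$.
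\end{itemize}
This is an algebraic stack \emph{of finite type} over $X^I$. The bound and $m$ are
always taken large enough for the finitely many sheaves in use.

Restricting ${}^\tau\mcE$ to the divisor defines a morphism $\Res$ from the bounded part
of $\Sht_I$ to $\ShtR_I$. It is smooth, for the following reason. Over a square-zero
thickening of an affine $S$, the torsor ${}^\tau\mcE$ has a canonical extension $\mcE'$.
Given a lift $(\mcG,z,\theta)$ of the restricted shtuka, $\theta$ identifies $\mcE'|_D$
with $\mcG|_D$. As $G$ is smooth, this extends to the whole divisor, compatibly with
the identification over $S$. Modifying $\mcE'$ by $z$ then lifts the shtuka.

Let $\Hk_J$ be the bounded local Hecke stack, defined by the data $(\mcG,z)$ for the
legs in $J$ alone. Where the legs in $J$ avoid $\Sigma$ and the legs in $I$, the
divisor is a disjoint union, so that
\begin{equation}\label{eq:product}
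\ShtR_{J\sqcup I}=\Hk_J\times\ShtR_I .
\end{equation}

\subsubsection{}
Geometric Satake \cite[Th\'eor\`emes 1.17 and 12.16]{Laf} attaches to a representation
$W$ of $\LG^I$ a sheaf $\mcS_W$ on $\Hk_I|_{\check X^I}$. It is ULA over $\check X^I$
and defined over $\Fq$. The functor $W\mapsto\mcS_W$ is exact, and compatible with
convolution and with fusion along any map of finite sets. In particular
$\mcS_{W_1\boxtimes W_2}=\mcS_{W_1}\boxtimes\mcS_{W_2}$ where the two groups of legs are
disjoint. For $\mcA\in D^b_c(\ShtR_\emptyset,\Lambda)$ we use \eqref{eq:product} to
define, over $\check X^I$,
\[
\mcK_{W,\mcA}=\mcS_W\boxtimes\mcA,\qquad \mcF_{W,\mcA}=\Res^*\mcK_{W,\mcA}.
\]
Both sheaves are ULA over $\check X^I$.

The sheaves of \cite[\S2.1]{EX} have this form, with one frozen leg at $x$ and with
$\Sigma$ the union of the level $N$ and the non-reductive places. Indeed, their sheaf
on restricted shtukas at $x$ and their level structure away from $x$ depend only on a
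finite truncation of the shtuka along $\Sigma$. We absorb both into $\mcA$.

\subsubsection{}\label{sss:ind}
Exhaust $\mathrm{Bun}_G$ by quasi-compact open substacks, indexed by $\mu$, and let
$\fp^{\le\mu}$ be the restriction of $\fp$ to the corresponding open substack of
$\Sht_I$. Then $\fp_!=\varinjlim\fp^{\le\mu}_!$ is an ind-object, to which functors are
applied termwise. An $\mcO_E$-sheaf is regarded as the system of its reductions modulo
the powers of $\varpi$. The limit over these powers is always taken before the colimit
over $\mu$.

The sheaves $R^i\fp_!^{\le\mu}\mcF_{W,\mcA}$ are constructible. Constructible sheaves on
a variety form a noetherian category, so an ind-constructible sheaf vanishes as soon as
its stalks at closed points do.

\subsection{Reminder on nearby cycles}
Let $t\to s$ be a specialization of geometric points of a scheme $S$. For a stack
$\mathcal Y$ over $S$, consider
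$\mathcal Y_t\xrightarrow{j}\mathcal Y_{S_{(s)}}\xleftarrow{i}\mathcal Y_s$ and put
$\Psi_{t\to s}=i^*j_*$. Adjunction gives $\can:\fp_!\Psi_{t\to s}\to\Psi_{t\to s}\fp_!$.
One may replace $S_{(s)}$ by its normalization in $t$, which is integral over it and
has a single closed point.

Fix $x\in\Sigma$ and a specialization $\oeta\to x$ in $X$. We write $\Psi_i$ for the
resulting nearby cycles with respect to the $i$-th leg.

\subsection{Main statements}
Let $I=\{1,\dots,n\}$, let $J$ be another finite set, and let $W$ be a representation of
$\LG^{I\sqcup J}$. Put $\mcF=\mcF_{W,\mcA}$. The legs in $J$ stay in $\check X$. The
following are the two theorems of \cite[\S2.3]{EX}.

\begin{thm}\label{thm:main1}
The map $\can:\fp_!\Psi_1\cdots\Psi_n\mcF\to\Psi_1\cdots\Psi_n\fp_!\mcF$ is an
isomorphism of sheaves on $\check X^J$.
\end{thm}

\begin{thm}\label{thm:main2}
Let $\Lambda$ be finite and let $\oeta_I$ be a geometric generic point of $X^I$. There
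are a modification $\widetilde S\to X^I$, a point $s\in\widetilde S$ above
$(x,\dots,x)$ and a specialization $\oeta_I\to s$ with the following properties.
\begin{enumerate}
\item The map $\can:\fp_!\Psi_{\oeta_I\to s}\mcF\to\Psi_{\oeta_I\to s}\fp_!\mcF$ is an
isomorphism.
\item There are canonical isomorphisms
$\Psi_{\oeta_I\to s}\mcF\simeq\Psi_1\cdots\Psi_n\mcF$ and
$\Psi_{\oeta_I\to s}\fp_!\mcF\simeq\Psi_1\cdots\Psi_n\fp_!\mcF$, which identify this map
with the map of Theorem \ref{thm:main1}.
\end{enumerate}
\end{thm}

\subsection{Relation with the literature}

\subsubsection{}
Creation, annihilation and partial Frobenius morphisms are taken from V.~Lafforgue
\cite{Laf}, following Drinfeld. Xue \cite{Xue} combined them with the Zorro lemma to
prove that the cohomology sheaves are ind-lisse. Salmon \cite{Sal1,Sal2} and Eteve
\cite{Ete} adapted her argument to nearby cycles under hypotheses on the coefficient
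sheaf, which \cite{EX} removed. Fu \cite{Fu} has recently followed the same plan for
local shtukas of depth zero. There the local constancy of the cohomology is supplied by
the work of Fargues and Scholze.

\subsubsection{}
The proof in \cite{EX} has two halves. One constructs fusion isomorphisms for nearby
cycles, using the theorems of Orgogozo \cite{Org} and Gabber. The other extends Xue's
constancy theorem to all $\mcA$, using the Eichler--Shimura relations and Drinfeld's
lemma.

Proposition \ref{prop:local} takes the place of the first half. It rests on two earlier
ideas: graphs of high powers of Frobenius approach a flag \cite[Lemme 3.3]{GL}, and the
class of sheaves $\mcF_{W,\mcA}$ is stable under nearby cycles \cite[\S4.2]{EX}. The
second half is not needed here. The Zariski density of the graphs of Frobenius, which we
use instead, is itself a familiar tool; see \cite[\S8]{Laf}. The smoothness theorem of
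\cite{Xue} comes out as Corollary \ref{cor:lisse}.

\subsection{Reduction to lattices}
If $\Lambda=E$, then $W$ has a stable lattice, and by d\'evissage we may assume that
$\mcA$ has one too. So it suffices to treat $\mcO_E$ and $k_E$. Over $\mcO_E$, the
torsion of $W$ is a successive extension of representations over $k_E$, which are
covered by the case $\Lambda=k_E$. \emph{From now on, $\Lambda$ is $\mcO_E$ or $k_E$, and
$W$ is free over $\Lambda$.}

We do not reduce further to $k_E$. A nonzero colimit of finitely generated
$\mcO_E$-modules can vanish modulo $\varpi$, and \cite[\S2.5]{EX} appeals to finiteness
over a Hecke algebra at this point. Our argument applies to $\mcO_E$ directly.

\section{Local acyclicity and partial Frobenius morphisms}\label{sec:local}

\subsection{Nested legs}\label{ss:nested}
Let $C$ be a smooth connected curve over $k$ and $s\in C(k)$. Let $K$ be an algebraic
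closure of $k(C)$ and $\mcO\subset K$ a valuation ring dominating $\mcO_{C,s}$. The
scheme $T=\Spec\mcO$ has two points, $\oeta=\Spec K$ and $s$. For $f\in K$, write
$f_i\in K^{\otimes n}$ for $f$ placed in the $i$-th factor. For $r\ge1$, put
\[
S_{n,r}=\Spec\ \mcO^{\otimes n}\bigl[\,f_{i+1}/f_i^{\,r}\ :\ 0\ne f\in\mcO,\ 1\le i<n\,\bigr].
\]
One should think of it as the space of $(y_1,\dots,y_n)\in T^n$ with
$|y_{i+1}|\le|y_i|^r$.

The ring $\mcO$ is the union of its intersections $\mcO'$ with the finite extensions of
$k(C)$. If $t$ is a uniformizer of $\mcO'$, put $u_1=t_1$ and $u_{i+1}=t_{i+1}/t_i^r$.
Then $S_{n,r}$ is the limit of the schemes $\Spec\mcO'^{\otimes n}[u_2,\dots,u_n]$. These
are localizations of smooth varieties with \'etale coordinates $u_1,\dots,u_n$. We read
off the following facts.

\begin{enumerate}
\item[(S1)] $S_{n,r}$ is normal and integral. It has an origin $o$, where all the $u_i$
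vanish.
\item[(S2)] For $n\ge2$, the open subscheme $t_{n-1}\neq0$ is $\oeta^{n-1}\times T$. The
equations $u_n=0$ define a closed subscheme $S_{n-1,r}$, which meets it in
$\oeta^{n-1}\times s$.
\item[(S3)] The open subscheme $t_n\ne0$ is $\oeta^n$, and its inclusion $j$ satisfies
$j_*\Lambda=\Lambda$.
\end{enumerate}
For (S3), note that at a finite level the complement is the normal crossings divisor
$u_1\cdots u_n=0$. With finite coefficients, the higher direct images are generated by
cup products of the Kummer classes of the $u_i$. These classes die in the limit, since
$K$ contains all the roots of $t$.

\subsection{Local acyclicity}
Call a morphism $\lambda:C\to X^I$ a \emph{block} if $\lambda(s)\in\Sigma^I$ and
$\lambda(\oeta)\in\check X^I$.

\begin{lem}\label{lem:one}
Let $\lambda:C\to X^I$ be a block, and let $W'$ and $W''$ be representations of $\LG^J$
and $\LG^I$. Then $\mcK_{W'\boxtimes W'',\mcA}$ extends from $\check X^J\times\oeta$ to a
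ULA sheaf over $\check X^J\times T$. Its restriction to $\check X^J\times s$ has the form
$\mcK_{W',\mcA'}$, where the legs in $I$ are now frozen at $\lambda(s)$.
\end{lem}

\begin{proof}
By Theorem \ref{thm:HS}(2), the sheaf $j_*\mcK_{W'',\mcA}$ is ULA over $T$. Let $\mcA'$
be its special fiber. The locus in $\check X^J\times T$ where the legs in $J$ avoid those
in $I$ is an open neighbourhood of $\check X^J\times s$. Over it, \eqref{eq:product}
provides the ULA extension $\mcS_{W'}\boxtimes j_*\mcK_{W'',\mcA}$. Glue this to the given
sheaf over $\check X^J\times\oeta$.
\end{proof}

\begin{prop}\label{prop:local}
Let $\lambda_a:C\to X^{I_a}$, $1\le a\le n$, be blocks, and let $W$ be a representation
of $\LG^{I_1\sqcup\dots\sqcup I_n\sqcup J}$. Pull back $\mcF_{W,\mcA}$ to
$\check X^J\times\oeta^n$. For $r$ large, $j_*\mcF_{W,\mcA}$ is ULA over
$\check X^J\times S_{n,r}$.
\end{prop}

\begin{proof}
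As $\Res$ is smooth, it suffices to treat $\mcK=\mcK_{W,\mcA}$, and we may work on an
affine atlas of the finite type stack $\ShtR$. By (S3) and Theorem \ref{thm:HS}(1), any
ULA extension of $\mcK$ equals $j_*\mcK$. So the assertion for $r$ implies it for all
larger $r$. For fixed $r$ it is stable under extensions of sheaves. We may therefore
assume that $\Lambda=k_E$. After enlarging $k_E$, we may also assume that $W$ is an
external product, since every absolutely irreducible representation is one.

We induct on $n$, the case $n=1$ being Lemma \ref{lem:one}. Omit the factor $\check X^J$
from the notation, and put $S_{n,\infty}=\varprojlim_rS_{n,r}$. Lemma \ref{lem:one},
applied to the last block, gives a ULA extension over $\oeta^{n-1}\times T$. By
induction, its restriction to $\oeta^{n-1}\times s$ has a ULA extension over
$S_{n-1,\infty}$.

These two subschemes form an arc-cover of $S_{n,\infty}$. Indeed, consider a point of
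$S_{n,\infty}$ with values in a valuation ring of rank at most one. If $t_{n-1}$ is a
unit there, the point factors through $\oeta^{n-1}\times T$. Otherwise each
$t_n/t_{n-1}^r$ vanishes, being divisible by every power of $t_{n-1}$, and the point
factors through $S_{n-1,\infty}$. By Theorem \ref{thm:HS}(3), the two extensions glue to
a ULA sheaf over $S_{n,\infty}$, and this sheaf descends to some $S_{n,r}$.
\end{proof}

\subsection{Partial Frobenius morphisms}
Fix $\mcA$. Let $j:S^\circ\to S$ be an open immersion of quasi-compact separated
$k$-schemes, and let $\lambda:S\to X^I$ map $S^\circ$ into $\check X^I$. Define an
ind-sheaf on $S$ by
\[
\mcH_S(\lambda;W)=\fp_!\,j_*\mcF_{W,\mcA}.
\]
It inherits from $\mcS_W$ the functoriality in $W$ and the fusion isomorphisms. For
$g:S'\to S$ with $g(S'^\circ)\subset S^\circ$ there is a base change map
\begin{equation}\label{eq:bc}
g^*\mcH_S(\lambda;W)\to\mcH_{S'}(\lambda g;W),
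\end{equation}
transitive in $g$ and compatible with these structures. By Theorem \ref{thm:HS}(1), it is
an isomorphism if $j_*\mcF_{W,\mcA}$ is ULA over $S$ and $j'_*\Lambda=\Lambda$ on $S'$.

\begin{lem}\label{lem:frob}
For $I=I_1\sqcup I_2$ and $W=W_1\boxtimes W_2$ there is an isomorphism
\[
F_{I_1}:\mcH_S(\lambda_1,\lambda_2;W)\xrightarrow{\ \sim\ }
\mcH_S(\Frob\circ\lambda_1,\lambda_2;W).
\]
It commutes with \eqref{eq:bc}, with morphisms in $W_2$, and with fusion of legs in $I_2$.
The isomorphisms attached to disjoint sets of legs commute with each other.
\end{lem}

\begin{proof}
We check that the construction of \cite[\S\S3--4]{Laf} is unaffected by $\mcA$ and $j_*$.
Let $\Sht^{(I_1,I_2)}$ classify factorizations
$\mcE\dashrightarrow\mcE'\dashrightarrow{}^\tau\mcE$, with the first modification at the
legs in $I_1$ and the second at all other legs, frozen or not. Define $\Sht^{(I_2,I_1)}$
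with the opposite order. As $G$ is parahoric, the maps $\pi$ that forget $\mcE'$ are
proper on bounded parts over all of $X^I$. Passing to
$\mcE'\dashrightarrow{}^\tau\mcE\dashrightarrow{}^\tau\mcE'$ defines a universal
homeomorphism $\Fr:\Sht^{(I_1,I_2)}\to\Sht^{(I_2,I_1)}$ above $\Frob\times\mathrm{id}$.

Over $\check X^I$, each of these stacks carries the pullback $\mcF'$ of
$\mcS_{W_1}\boxtimes\mcS_{W_2}\boxtimes\mcA$, and $\pi_*\mcF'=\mcF_{W,\mcA}$. There
$\mcE\dashrightarrow\mcE'$ is an isomorphism near $\Sigma$, so $\Fr$ commutes with the maps
to $\ShtR_\emptyset$. On $\Hk_{I_1}\times\Hk_{I_2}$ it induces Frobenius on the first
factor. Hence $\Fr^*\mcF'=\mcF'$. The functors $\pi_*=\pi_!$ and $\Fr_*=\Fr_!$ commute with
$j_*$ and with $\fp_!$. This gives
\[
\fp_!j_*\mcF_{W,\mcA}=\fp_!\pi_!\,j_*\mcF'=\fp_!\pi_!\Fr_!\,j_*\mcF'=\fp_!j_*\mcF_{W,\mcA},
\]
with legs $(\lambda_1,\lambda_2)$ on the left and $(\Frob\circ\lambda_1,\lambda_2)$ on the
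right. The resulting shift of $\mu$ depends only on the support of $\mcF'$.

Each step is natural in $S$ and $W_2$, and compatible with fusion in $I_2$. For disjoint
sets $I_1,I_1'$, compute $F_{I_1'}F_{I_1}$ on the stack of factorizations in three steps.
It is induced by a composite of two maps $\Fr$, which lies above the map $\Fr$ for
$I_1\sqcup I_1'$. By the compatibility of $\mcS$ with convolution, it equals
$F_{I_1\sqcup I_1'}$, which is symmetric in $I_1$ and $I_1'$.
\end{proof}

\section{Case of a curve}\label{sec:curve}

Keep the notation of \ref{ss:nested}. Let $\lambda:C\to X^I$ be any morphism whose
components are all non-constant, and put $H=\mcH_T(\lambda;W)$. The map $\can$ along $C$
is the generization map from the stalk of $H$ at $s$ to its stalk at $\oeta$.

\begin{thm}\label{thm:curve}
The map $\can:H_s\to H_{\oeta}$ is an isomorphism.
\end{thm}

Enlarging $\Sigma$ only restricts $\mcF_{W,\mcA}$ to a smaller open set. So we may assume
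that $\lambda$ is a block. Shrinking $C$, we may assume that $C^\circ=C-s$ maps to
$\check X^I$.

\subsection{Creation and annihilation}
The data $(C,s,\lambda)$ are defined over some $\mathbb F_Q$ with $Q=q^f$. Let $\phi$ be
the $k$-linear $Q$-Frobenius of $C$, so that $\lambda\phi=\Frob^f\lambda$. Extend $\phi^*$
to an automorphism of $K$. The Galois group permutes the valuations above $s$
transitively, so we can choose the extension to preserve $\mcO$. Then $\phi$ is an
automorphism of $T$ that multiplies valuations by $Q$.

Take three copies of the block $\lambda$, with representations $W$, $W^*$, $W$. We write
$y_a$ in place of $\lambda(y_a)$, and $F_a$ for the $f$-th power of the partial Frobenius
of the $a$-th copy. For a single block, the same operator is an isomorphism
$F:H\to\phi^*H$. It induces automorphisms $\Phi$ of $H_s$ and $H_{\oeta}$, which commute
with $\can$.

Choose $r$ as in Proposition \ref{prop:local} and put
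\[
S=S_{3,r},\qquad \mcH=\mcH_S(y_1,y_2,y_3;W\boxtimes W^*\boxtimes W).
\]
Fix $e$ with $Q^e>r$. Let $d$ be any integer with $Q^d>r$. The definition of $S$ shows that
it contains three closed surfaces
\[
S^0=\{(y_1,y_2,s)\},\qquad S^\sharp=\{(y_1,y_2,\phi^ey_2)\},\qquad
S^\flat=\{(y_1,\phi^dy_1,y_3)\},
\]
isomorphic to $S_{2,r}$, $S_{2,r}$ and $S_{2,rQ^d}$ respectively. Their pairwise
intersections contain three copies of $T$, all passing through $o$:
\begin{gather*}
L_1=\{(y,s,s)\}\subset S^0\cap S^\sharp,\qquad
L_2=\{(y,\phi^dy,s)\}\subset S^0\cap S^\flat,\\
L_3=\{(y,\phi^dy,\phi^{d+e}y)\}\subset S^\sharp\cap S^\flat .
\end{gather*}

By (S3), the maps \eqref{eq:bc} identify the pullbacks of $H$ and $\mcH$ to $S^\sharp$,
$S^\flat$ and $L_3$ with the sheaves formed on these bases. Using fusion and the maps
$\mathrm{coev}:1\to W^*\otimes W$ and $\mathrm{ev}:W\otimes W^*\to1$, we define
\begin{align*}
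\Cs&:\ \pr_1^*H\xrightarrow{\ \mathrm{coev}\ }\mcH_{S^\sharp}(y_1,y_2,y_2)
\xrightarrow{\ F_3^e\ }\mcH|_{S^\sharp}&&\text{on }S^\sharp,\\
\Cf&:\ \mcH|_{S^\flat}\xrightarrow{\ F_1^d\ }\mcH_{S^\flat}(\phi^dy_1,\phi^dy_1,y_3)
\xrightarrow{\ \mathrm{ev}\ }\pr_3^*H&&\text{on }S^\flat.
\end{align*}

\begin{lem}[Zorro lemma]\label{lem:zorro}
On $L_3\simeq T$ we have $\Cf\circ\Cs=F^{d+e}$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:frob}, $F_1$ commutes with $F_3$ and with $\mathrm{coev}$, and $F_3$
commutes with $\mathrm{ev}$. Hence
$\mathrm{ev}\,F_1^dF_3^e\,\mathrm{coev}=F^e\,\mathrm{ev}\,\mathrm{coev}\,F^d$. On the right,
the middle composite is taken where the three blocks coincide. It is induced by
$W\to W\otimes W^*\otimes W\to W$, which is the identity.
\end{proof}

\subsection{General position}
Fix a degree $i$. In the rest of this section, a stalk means the $i$-th cohomology group of
that stalk. Let $\KK$ be an algebraic closure of the function field of $S$. Let
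$\overline S$ be the normalization of $S$ in $\KK$, with generic point $\xi$. Its local
rings are strictly henselian, with algebraically closed residue fields. So a sheaf has a
stalk at every point of $\overline S$, and there are transitive generization maps between
these stalks.

Choose a point of $\overline S$ above $o$ and call it $o$ again. By going-down, choose a
generization $p_1$ of $o$ above the generic point of $L_1$. Then choose generizations $p^0$
and $p^\sharp$ of $p_1$ above the generic points of $S^0$ and $S^\sharp$.

Given $\mu$, choose $\nu$ such that $\Cs$ maps $\pr_1^*H^{\le\mu}$ to $\mcH^{\le\nu}$.
\emph{None of these choices involves $d$.} We now pick $d$ with the following three
properties.

\begin{enumerate}
\item[(G1)] If $p$ is a specialization of $p^0$ above the generic point of $L_2$, then
$\mcH^{\le\nu}_p\to\mcH^{\le\nu}_{p^0}$ is bijective.
\item[(G2)] If $p$ lies above the generic point of $S^\flat$, then
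$\mcH^{\le\nu}_p\to\mcH^{\le\nu}_\xi$ is bijective.
\item[(G3)] The graph of $\phi^d$ meets the open set $B'$ of Lemma \ref{lem:pink}, applied
to $B=C^2$ and $M=\mcH^{\le\nu}_\xi$.
\end{enumerate}

All but finitely many $d$ will do. Indeed, over $\oeta^3$ the $i$-th cohomology sheaf of
$\mcH^{\le\nu}$ is pulled back from a constructible sheaf on $(C^\circ)^3$. Over
$\oeta^2\times s$ it is pulled back from one on $(C^\circ)^2$, by Lemma \ref{lem:one}. Each
of these is lisse on a dense open set. So each condition only asks that the graph of
$\phi^d$, or its product with $C$, should not lie in a fixed proper closed subset. These
are pairwise distinct prime divisors, and such a subset contains finitely many of them.

\subsection{Injectivity}
Let $\alpha\in H_s$ satisfy $\can(\alpha)=0$. Choose $\mu$ such that $\alpha$ comes from a
class in $H_s^{\le\mu}$ that dies in $H^{\le\mu}_{\oeta}$. Choose $\nu$ and $d$ as above.
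Going-down for $\overline{\{p^0\}}\to S^0$ gives a point $p_2$ above the generic point of
$L_2$, which is a generization of $o$ and a specialization of $p^0$.

The class $\Cs(\alpha)\in\mcH^{\le\nu}_o$ dies at $p_1$, because $\alpha$ dies at $\oeta$.
So it dies at $p^0$. By (G1) it already dies at $p_2$. Hence $\Cf\Cs(\alpha)$ dies at $p_2$.
But along $L_2$ the target $\pr_3^*H$ of $\Cf$ is the constant sheaf with value $H_s$.
Therefore $\Cf\Cs(\alpha)=0$. By Lemma \ref{lem:zorro} this says $\Phi^{d+e}\alpha=0$, so
$\alpha=0$.

\subsection{Surjectivity}
Fix $\mu$, and choose $\nu$ and $d$ as above. Let $\Omega\subset\KK$ be the algebraic
closure of the function field of the first two factors, and let $\overline B$ be the
normalization of $\oeta^2$ in $\Omega$. The part of $\overline S$ above $\oeta^2\times T$ is
integral over the normal scheme $\overline B\times T$. Choose $\delta\in\overline B$ above
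the point $(y,\phi^dy)$ of $\oeta^2$.

In this part of $\overline S$, the closures of $p^0$ and $p^\sharp$ are integral over
$\overline B$ and dominate it, so they map onto it. Hence $p^0$ and $p^\sharp$ have
specializations $p_2$ and $p_3$ above $\delta$. These lie above the generic points of $L_2$
and $L_3$. By going-down, they have generizations $p_2^\flat$ and $p_3^\flat$ above the
generic point of $\delta\times T$, and so above the generic point of $S^\flat$. Here is the
configuration, with arrows for generization:
\[
\begin{tikzcd}
p_2\ar[r]\ar[d] & p^0\ar[dr] & p_1\ar[l]\ar[r] & p^\sharp\ar[dl] & p_3\ar[l]\ar[d]\\
p_2^\flat\ar[rr] & & \xi & & p_3^\flat\ar[ll]
\end{tikzcd}
\]

Let $\beta\in H^{\le\mu}_{\oeta}$. The sheaf $\pr_1^*H^{\le\mu}$ is constant where
$y_1\neq s$. So $\Cs$ turns $\beta$ into compatible classes at $p_1$, $p^\sharp$ and $p_3$.
By (G1), the resulting class at $p^0$ comes from $p_2$. Generizing, we obtain compatible
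classes $\beta_p\in\mcH^{\le\nu}_p$ at all the points of the diagram. In $H_{\oeta}$ we have
\begin{equation}\label{eq:two}
\Cf(\beta_{p_3^\flat})=\Phi^{d+e}\beta,\qquad
\Cf(\beta_{p_2^\flat})=\can\bigl(\Cf(\beta_{p_2})\bigr).
\end{equation}
The first equality is Lemma \ref{lem:zorro} at $p_3$. The second holds because $\pr_3$ sends
$p_2$ to $s$ and $p_2^\flat$ to $\oeta$.

By (G3) there is $\sigma\in\Aut(\KK/\Omega(C))$ that carries $p_2^\flat$ to $p_3^\flat$ and
acts trivially on $\mcH^{\le\nu}_\xi$. By (G2), it carries $\beta_{p_2^\flat}$ to
$\beta_{p_3^\flat}$. It acts on the third copy of $K$ through some
$\gamma\in\Aut(K/k(C))$, which does not depend on $\beta$. Over $\oeta^3$, the map $\Cf$ is
pulled back from the surface $y_2=\phi^dy_1$ in $(C^\circ)^3$. It therefore intertwines
$\sigma$ with $\gamma$. Let $M_\mu$ be the image of $H^{\le\mu}_{\oeta}$ in $H_{\oeta}$. Then
\eqref{eq:two} gives
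\[
\Phi^{d+e}M_\mu\ \subset\ \gamma\cdot\mathrm{Im}(\can).
\]
The left side is stable under $\Aut(K/k(C))$, because $H^{\le\mu}$ and $F$ are defined over
$C^\circ$. So it lies in $\mathrm{Im}(\can)$. Since
$\Phi\,\mathrm{Im}(\can)=\mathrm{Im}(\can)$, we get $M_\mu\subset\mathrm{Im}(\can)$. As
$\mu$ was arbitrary, Theorem \ref{thm:curve} is proved. \qed

\section{General case}\label{sec:general}

\subsection{Preparations}

\begin{prop}\label{prop:base}
Let $B$ be an integral $k$-variety with a dominant map to $X^I$. Let $\overline B$ be its
normalization in an algebraic closure of $k(B)$, localized at a closed point $b$, and let
$\xi$ be the generic point. Suppose that $\mcF=\mcF_{W,\mcA}$ extends to a ULA sheaf
$\widetilde\mcF$ over $\overline B$. Then
$(\fp_!\widetilde\mcF)_b\to(\fp_!\mcF)_\xi$ is an isomorphism.
\end{prop}

\begin{proof}
We may assume that $I\neq\emptyset$. Fix $i$ and $\mu$. There is a dense open subset of $B$
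over which $R^i\fp^{\le\mu}_!\mcF$ is defined and lisse, and on which no leg takes its value
at $b$. Choose an irreducible curve in $B$ that meets this subset and passes through the
image of $b$. Let $p\in\overline B$ lie above its generic point.

The closure of $p$ is a scheme $T$ as in \ref{ss:nested}, attached to the normalization of
the curve. Over it $\widetilde\mcF$ is ULA, hence equal to $j_*\mcF$. So generization from
$b$ to $p$ is bijective on $R^i\fp_!$, by Theorem \ref{thm:curve}. Generization from $p$ to
$\xi$ is bijective on $R^i\fp_!^{\le\mu}$, by the choice of the curve. Thus every class of
level $\mu$ at $\xi$ comes from $b$. Likewise, a class of level $\mu$ at $b$ that dies in
level $\mu$ at $\xi$ is zero in the colimit. Now let $\mu$ vary.
\end{proof}

\begin{corol}\label{cor:lisse}
Each sheaf $R^i\fp_!\mcF_{W,\mcA}$ on $\check X^I$ is a filtered colimit of lisse sheaves.
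\end{corol}

\begin{proof}
Apply Proposition \ref{prop:base} to $B=\check X^I$. It shows that the inertia group at every
closed point acts trivially on the generic stalk. So the image of
$(R^i\fp_!^{\le\mu}\mcF)_\xi$ in that stalk defines a lisse sheaf $\mcL_\mu$. As
$\check X^I$ is normal, the map on generic stalks extends to a map
$R^i\fp_!^{\le\mu}\mcF\to\mcL_\mu$. In the colimit these maps are bijective at closed points,
again by Proposition \ref{prop:base}. We conclude by \ref{sss:ind}.
\end{proof}

\subsection{Proof of Theorems \ref{thm:main1} and \ref{thm:main2}}

\subsubsection{}
Take $C=X$, with the valuation above $x$ given by $\oeta\to x$, and let each leg in $I$ form
a block. Put $Z=\check X^J$. By Proposition \ref{prop:local}, there is $r$ such that $\mcF$
extends to a ULA sheaf $\widetilde\mcF$ over $Z\times S$, where $S=S_{n,r}$. Put
$\mcH=\fp_!\widetilde\mcF$.

Let $\mathcal I_a$ be the ideal of $\pr_a^{-1}(x)$ in $X^I$, and let $\widetilde S$ be the
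blow-up of $\prod_{a<n}(\mathcal I_{a+1}+\mathcal I_a^r)$. It has a chart with coordinates
$u_1,\dots,u_n$ as in \ref{ss:nested}. Let $s$ be the origin of this chart. View $\oeta_I$ as
a geometric generic point of $S$. Let $\overline S$ be the normalization of $S$ in $\oeta_I$,
localized at a point above $o$. It is also the normalization of $\widetilde S_{(s)}$ in
$\oeta_I$. So it defines a specialization $\oeta_I\to s$ and computes
$\Psi_{\oeta_I\to s}$.

\subsubsection{}
Let $\Theta$ be $\Psi_1\cdots\Psi_n$ or, when $\Lambda$ is finite, $\Psi_{\oeta_I\to s}$. For
a sheaf $\mcG$ on a stack over $S$, the sheaf $\Theta\mcG$ depends only on the restriction of
$\mcG$ to $\oeta^n$. There is a natural map
\[
\adj:\mcG|_o\to\Theta\mcG .
\]
For $\Psi_{\oeta_I\to s}$ it is the adjunction map on $\overline S$. For
$\Psi_1\cdots\Psi_n$ it is defined by induction, using (S2): adjunction on
$\oeta^{n-1}\times T$ gives $\mcG|_{\oeta^{n-1}\times s}\to\Psi_n\mcG$, and we compose with
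the map $\adj$ for $\mcG|_{S_{n-1,r}}$. Three properties follow from the definition.
\begin{enumerate}
\item If $\mcG$ is ULA over $S$, then $\adj$ is an isomorphism, by Theorem \ref{thm:HS}(1).
\item $\can\circ\fp_!(\adj)$ is the map $\adj$ for $\fp_!\mcG$.
\item The stalk of $\adj$ at a point can be computed on the strict localization at that
point.
\end{enumerate}

By (1), $\adj:\widetilde\mcF|_o\to\Theta\mcF$ is an isomorphism. By (2), it remains to prove
that
\begin{equation}\label{eq:last}
\adj:\mcH|_{Z\times o}\to\Theta\mcH
\end{equation}
is an isomorphism. Indeed, $\can$ is then an isomorphism for both functors $\Theta$. The two
maps $\adj$ give the isomorphisms of Theorem \ref{thm:main2}(2), and property (2) shows that
they are compatible with $\can$.

\subsubsection{}
It suffices to check \eqref{eq:last} at each closed point $z\in Z$. For iterated nearby
cycles this follows from \ref{sss:ind}, since nearby cycles over a trait preserve
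constructibility. For finite $\Lambda$, closed points detect the vanishing of any \'etale
sheaf on $Z$.

Let $Y$ be the strict localization of $Z\times S$ at $(z,o)$, and let $Y^\circ$ be its part
above $\oeta^n$. By (S1), $Y^\circ$ is irreducible. Let
$M=\mcH_{(z,o)}=R\Gamma(Y,\mcH)$, and consider the map $\underline M\to\mcH|_Y$ from the
constant sheaf. It is an isomorphism at the closed point. It is an isomorphism at the generic
point, by Proposition \ref{prop:base} for $B=Z\times\widetilde S$. Over $Y^\circ$, the
cohomology sheaves of both sides are filtered colimits of lisse sheaves, by Corollary
\ref{cor:lisse}. So the map is an isomorphism on cohomology sheaves over all of $Y^\circ$.

The functor $\Theta$ has finite cohomological amplitude. By (3), the stalk of
\eqref{eq:last} at $z$ is therefore the stalk of $\adj$ for $\underline M$. Constant sheaves
on $Z\times S$ are ULA over $S$, so this is an isomorphism by (1). Both theorems follow. \qed

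\appendix

\section{Local acyclicity and specialization of monodromy}

\begin{thm}[Hansen--Scholze]\label{thm:HS}
Let $f:Y\to S$ be a separated morphism of finite presentation between quasi-compact and
quasi-separated $k$-schemes, and let $\Lambda$ be $k_E$ or a quotient of $\mcO_E$.
\begin{enumerate}
\item Let $j:S^\circ\to S$ be a quasi-compact open immersion with $j_*\Lambda=\Lambda$, or the
generic point of a normal integral scheme with algebraically closed function field. If $\mcG$
is ULA over $S$, then $\mcG\simeq j_*j^*\mcG$.
\item Let $S$ be the spectrum of a valuation ring with algebraically closed fraction field,
and let $j$ be its generic point. Then $j_*$ takes perfect-constructible sheaves on the
generic fiber of $Y$ to perfect-constructible sheaves that are ULA over $S$.
\item Let $\Lambda$ be finite. The $\infty$-categories of ULA sheaves on $Y_{S'}$ over $S'$
satisfy descent for arc-covers of $S'$. They take cofiltered limits of schemes $S'$ with
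affine transition maps to colimits.
\end{enumerate}
\end{thm}

An arc-cover is a morphism along which every point with values in a valuation ring of rank at
most one lifts, after an extension of the ring. Parts (2) and (3) are
\cite[Theorem 1.7 and Proposition 1.8]{HS}. For a generic point, (1) is condition (iii) of
\cite[Theorem 1.6]{HS}. For an open immersion it follows from the dualizability of ULA
sheaves \cite{LZ}, \cite[\S3]{HS}. That property gives
$\mcG\otimes f^*(-)=R\mathcal Hom(\mathbb D_{Y/S}\mcG,f^!(-))$, and the right side commutes
with $j_*$. Parts (1) and (2) are smooth-local on $Y$, so they apply to stacks.

The next lemma is a form of Pink's specialization theorem \cite[\S8.18]{Katz}.

\begin{lem}\label{lem:pink}
Let $B$ be an integral $k$-variety and $C$ a smooth connected curve. Let $\KK$ be an algebraic
closure of $k(B\times C)$, and let $\Omega\subset\KK$ be the algebraic closure of $k(B)$. Let
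$\overline B$ and $\overline Y$ be the normalizations of $B$ in $\Omega$ and of $B\times C$ in
$\KK$. Suppose that $\Gamma=\Aut(\KK/\Omega(C))$ acts continuously on a finitely generated
$\mathbb Z_\ell$-module $M$, with kernel $\Gamma_0$.

Then there is a dense open $B'\subset B$ with the following property. For every
$\delta\in\overline B$ above $B'$, the group $\Gamma_0$ acts transitively on the points of
$\overline Y$ above the generic point of $\delta\times C$.
\end{lem}

\begin{proof}
The scheme $\overline B\times C$ is normal, so $\Gamma$ acts transitively on these points. Let
$\Delta$ be the stabilizer of one of them. We must show that $\Delta\Gamma_0=\Gamma$.

The quotient $\Gamma/\Gamma_0$ is a compact $\ell$-adic Lie group. Its Frattini subgroup is
therefore open \cite[\S10.6]{Serre}. This means that there is an open normal subgroup
$\Gamma_1\supset\Gamma_0$ such that $\Delta\Gamma_1=\Gamma$ implies $\Delta\Gamma_0=\Gamma$,
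for every closed subgroup $\Delta$.

The finite Galois extension of $\Omega(C)$ defined by $\Gamma_1$ spreads out to a finite
\'etale cover of a dense open subset of $B_1\times C$, for some finite cover $B_1\to B$
dominated by $\overline B$. Its geometric generic fiber over $B_1$ is irreducible. So are its
geometric fibers over a dense open subset of $B_1$ \cite[9.7.7]{EGA}. Let $B'$ be the
complement of the image of the remaining closed subset. For $\delta$ above $B'$, the cover has
a single point above the generic point of $\delta\times C$. This says that
$\Delta\Gamma_1=\Gamma$.
\end{proof}

\end{document}
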